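\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{On commutativity of the Yau algebra\\ and the Torelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated hypersurface singularity is determined by its moduli algebra, whose Lie algebra of derivations, the Yau algebra, is solvable. The Torelli problem asks to what extent this Lie algebra still determines the singularity. We show that the generic answer is negative in every dimension greater than one. In $n\ge3$ variables, a general singularity of large multiplicity lies in a family of non-isomorphic singularities with the same Yau algebra. For $n\ge8$ its Yau algebra is abelian, and the automorphism group of its moduli algebra is a vector group. For $n\ge48$ this holds in every multiplicity $k\ge3$. We also construct arbitrarily many topologically distinct singularities with isomorphic Yau algebras.
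\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. Let $\mm$ be the maximal ideal of $R=\CC[\![x_1,\ldots,x_n]\!]$ and write $\partial_i=\partial/\partial x_i$. For a series $f\in\mm^2$ defining an isolated hypersurface singularity (IHS) we put
\[
J(f)=(\partial_1f,\ldots,\partial_nf),\quad I(f)=(f)+J(f),\quad A(f)=R/I(f),\quad L(f)=\Der A(f).
\]
The finite-dimensional local algebra $A(f)$ is the \emph{moduli algebra} of the singularity. The \emph{Yau algebra} $L(f)$, introduced in \cite{Ya1}, is the Lie algebra of the affine algebraic group $\Aut A(f)$. Their study rests on the following two results.

\begin{theo}[Mather--Yau \cite{MY}; Yau \cite{Ya2}]
Two IHS in $\CC^n$ are isomorphic if and only if their moduli algebras are isomorphic. The Yau algebra of every IHS is solvable.
\end{theo}

M.~Schulze \cite{Sch} and A.~Perepechko \cite{Per} obtained the second assertion from general solvability criteria for finite-dimensional algebras.

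The \emph{Torelli problem} asks how much of the first assertion survives when $A(f)$ is replaced by $L(f)$. C.~Seeley and S.\,S.-T.~Yau \cite{SY} proved Torelli theorems for the simple elliptic families $\widetilde E_7$ and $\widetilde E_8$. A.~Elashvili and G.~Khimshiashvili \cite{EK} showed that the Yau algebra distinguishes simple singularities, apart from the pair $A_6$, $D_5$. Another known exception is the family $\widetilde E_6$, along which the Yau algebra is constant; see \cite{SY,CSY}. For further work on the variation of Yau algebras and their relatives in families we refer to \cite{CHYZ,HYZ,LY}. In the same spirit, finite-dimensional monomial algebras are determined by their automorphism groups \cite{DL}.

The two exceptions above have multiplicity at most three, so one might expect a Torelli theorem for general singularities of high multiplicity. We prove the opposite. Let us say that a property holds for a \emph{general} $f$ of multiplicity $k$ if it holds for all $f\in\mm^k$ whose jet of some fixed order lies in a non-empty Zariski open set. Throughout the paper $n\ge3$ and $k\ge3$.

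\begin{theo}\label{abelian}
Suppose that $(n-7)(k-2)>40$. Then there is an integer $\lambda=\lambda(n,k)$ such that, for a general $f$ of multiplicity $k$, the Yau algebra $L(f)$ is abelian of dimension $\lambda$ and $\Aut A(f)\cong\mathbb{G}_a^{\lambda}$.
\end{theo}

Thus all general singularities of multiplicity $k$ have the same Yau algebra, although their tangent cones alone depend on $\binom{n+k-1}{k}-n^2$ moduli. The hypothesis holds for $n\ge8$, $k\ge43$, and for $n\ge48$, $k\ge3$. The generic Torelli theorem already fails for surfaces.

\begin{theo}\label{torelli}
Suppose that $(2n-5)(k-2)>30$, and let $f$ be general of multiplicity $k$. Then there is a non-zero finite-dimensional space of polynomials $\Phi\subset\mm^{k+3}$ such that
\begin{itemize}
\item $L(f+\varphi)\cong L(f)$ and $\Aut A(f+\varphi)\cong\Aut A(f)$ for all $\varphi\in\Phi$;
\item each isomorphism class of singularities contains $f+\varphi$ for only finitely many $\varphi\in\Phi$.
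\end{itemize}
For fixed $n$ and large $k$ one has $\dim\Phi\ge c_nk^n$ with a constant $c_n>0$.
\end{theo}

Since $\dim A(f)\le(k-1)^n$, the Yau algebra misses a positive proportion of all deformation parameters. It also fails to determine the topology, even up to a bounded number of possibilities.

\begin{theo}\label{topology}
Fix $k\ge3$. If the number of variables is sufficiently large, then for every $N$ there exist $N$ IHS of multiplicity $k$ with pairwise distinct embedded topological types and isomorphic abelian Yau algebras.
\end{theo}

The source of these results is that a general moduli algebra has no derivations of low order. We denote its maximal ideal by $\bar\mm$.

\begin{theo}\label{order}
Put $r=\left\lfloor\frac{(n-1)(k-2)-5}{3}\right\rfloor$ and suppose that $r\ge2$. If $f$ is general of multiplicity $k$, then every derivation of $A(f)$ takes values in $\bar\mm^{\,r}$, and the whole group $\Aut A(f)$ is unipotent. The genericity condition involves only the $(k+2)$-jet of $f$.
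\end{theo}

An example of a local algebra with unipotent automorphism group was given in the last section of \cite{Per}. By Theorem~\ref{order} this is the typical behaviour of moduli algebras. For weighted homogeneous $f$, the absence of derivations of negative weight was recently proved in \cite{CLYZ,Ma}. In that case the Euler derivation is always present, and it has no analogue for general $f$.

The idea of the proof is as follows. Derivations form the kernel of the Hessian matrix of $f$ over $A(f)$. A bound on non-Koszul syzygies (Section~\ref{powers}) shows that, in low degrees, the leading term of a derivation is a multiple of the Euler field. Such multiples are then excluded by the term of degree $k+2$ of $f$, which enters through a bordered Hessian (Sections~\ref{hessian} and~\ref{derivations}). This gives the order $r\approx(n-1)k/3$, whereas $\bar\mm^D=0$ for $D\approx(n+1)k/2$. So all brackets vanish when $n\ge8$ and $k$ is large. Theorems~\ref{torelli} and~\ref{topology} are proved in the last two sections.

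We do not claim that the numerical bounds are sharp. The method says nothing about plane curves.

\section{Powers of linear forms}\label{powers}
Let $P=\CC[x_1,\ldots,x_n]$. We fix the notation
\[
\kappa=k-2,\qquad d=\left\lfloor\frac{(n+2)\kappa+1}{3}\right\rfloor,\qquad r=d-k,\qquad D=\left\lceil\frac{n\kappa+k+1}{2}\right\rceil,
\]
and $\ell=x_1+\ldots+x_n$. This $r$ is the number from Theorem~\ref{order}. We often use the fact that exactness of a complex of vector bundles at a given term is an open condition on the base.

\begin{definition}
A sequence of forms $u_1,\ldots,u_N\in P$ of positive degrees is \emph{$d$-regular} if, for each $i$, multiplication by $u_i$ on $P/(u_1,\ldots,u_{i-1})$ is injective on every graded component that it sends to a degree at most $d$.
\end{definition}

\begin{lemma}\label{regular}
A sequence $u$ is $d$-regular if and only if the Koszul homology $H_1(u;P)$ vanishes in degrees at most $d$. In particular, $d$-regularity is an open condition and does not depend on the order of the forms. It is preserved if a member $l^a$ is replaced by $l^b$ with $b\ge a$.
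\end{lemma}
\begin{proof}
Let $u'=(u_1,\ldots,u_{N-1})$, $Q=P/(u')$ and $e=\deg u_N$. There is an exact sequence
\[
H_1(u';P)_{i-e}\xrightarrow{\pm u_N}H_1(u';P)_i\to H_1(u;P)_i\to Q_{i-e}\xrightarrow{u_N}Q_i .
\]
If the middle term vanishes for all $i\le d$, then so does $H_1(u';P)_i$, by induction on $i$, and the last map is injective. The converse is clear. The first assertion follows by induction on $N$.

For the last assertion we may assume that $u_N=l^a$. Let $l^bz=0$ in $Q$, where $b>a$ and $b+\deg z\le d$. Then $l^{b-a}z=0$, hence $l^{b-1}z=0$, and we conclude by induction on $b$.
\end{proof}

The next lemma is the $\mathfrak{sl}_2$ form of the strong Lefschetz theorem \cite{Sta,Wat}. Its last sentence follows from the Clebsch--Gordan formula.

\begin{lemma}\label{lefschetz}
Let $u=z_1+\ldots+z_p$ and $s=p\kappa$. As a graded $\CC[u]$-module, the algebra $\CC[z_1,\ldots,z_p]/(z_1^{\kappa+1},\ldots,z_p^{\kappa+1})$ is a direct sum of cyclic modules $\CC[u]/(u^{s-2j+1})$ generated in degree $j$, where $0\le j\le s/2$. If $p\ge2$, then every such $j$ occurs.
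\end{lemma}

We also use apolarity \cite{EI}. For a linear form $l$ and $b\le e$, the annihilator of $l^bP_{e-b}$ in the dual of $P_e$ consists of the forms of degree $e$ in the dual variables that vanish to order at least $e-b+1$ at the point $[l]$. Hence a sum of such subspaces is direct if and only if the corresponding fat points impose independent conditions in degree $e$. Through this dictionary the following proposition is closely related to known results on $n+2$ fat points in $\PP^{n-1}$; see \cite{BDP}. We give a direct proof.

\begin{proposition}\label{third}
There is a linear form $\ell'$ such that the sequence
\[
x_1^{\kappa+1},\ \ldots,\ x_n^{\kappa+1},\ \ell^{\kappa+1},\ \ell'^{\,\kappa+1}
\]
is $d$-regular.
\end{proposition}
\begin{proof}
Put $N=n+2$, so that $3d\le N\kappa+1$. It suffices to find any linear forms $l_1,\ldots,l_N$ whose $(\kappa+1)$-th powers are $d$-regular. Indeed, general forms then have the same property, and $n+1$ general forms become $x_1,\ldots,x_n,\ell$ after a linear change of coordinates and rescaling.

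Let $N=5$. Take five points $[l_1],\ldots,[l_5]$ on a smooth conic. For $\kappa<i\le d$ put $\mu=i-\kappa$; then $5\mu\le2i+1$. We claim that, under this inequality, the five points taken with multiplicity $\mu$ impose independent conditions on curves of degree $i$. On the conic this is true, since $H^1(\PP^1,\mathcal{O}(2i-5\mu))=0$. The residual problem has degree $i-2$ and multiplicity $\mu-1$ and satisfies the same inequality. So the claim follows by induction on $\mu$. Thus the forms $l_j^{\kappa+1}$ have no syzygies at all in degrees at most $d$.

Let $N\ge6$. Write $P=\CC[z_1,\ldots,z_N]/(L_1,L_2)$ for two independent linear forms $L_1,L_2$, and let $l_j$ be the image of $z_j$. With $\Lambda=\CC[z]/(z_1^{\kappa+1},\ldots,z_N^{\kappa+1})$ we have
\[
H_1(l_1^{\kappa+1},\ldots,l_N^{\kappa+1};P)=\Tor_1^{\CC[z]}(\Lambda,P)=H_1(L_1,L_2;\Lambda).
\]
Since $4\lfloor N/3\rfloor\ge N$, we can divide the variables $z_j$ into four non-empty groups of sizes $N_\alpha\le N/3$. Let $u_\alpha$ be the sum of the variables in the $\alpha$-th group, and put $s_\alpha=N_\alpha\kappa$. Choose $L_1,L_2$ to be general linear combinations of $u_1,\ldots,u_4$. By Lemma~\ref{lefschetz}, the $\CC[u_1,\ldots,u_4]$-module $\Lambda$ is a direct sum of modules
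\[
\CC[u_1,\ldots,u_4]/(u_1^{b_1},\ldots,u_4^{b_4}),\qquad b_\alpha=s_\alpha-2j_\alpha+1,
\]
generated in degree $j=j_1+\ldots+j_4$. The contribution of such a summand to $H_1(L_1,L_2;\Lambda)_i$ is
\begin{equation}\label{binary}
H_1(v_1^{b_1},\ldots,v_4^{b_4};\CC[t_1,t_2])_e,\qquad e=i-j,
\end{equation}
where $v_1,\ldots,v_4$ are pairwise non-proportional linear forms in two variables.

Let $i\le d$. Only the indices in $T=\{\alpha\mid b_\alpha\le e\}$ are involved in (\ref{binary}). If $|T|\le2$, the corresponding forms are a regular sequence and (\ref{binary}) vanishes. If $|T|\ge3$, put $s_T=\sum_{\alpha\in T}s_\alpha$. Then
\[
\sum_{\alpha\in T}(e-b_\alpha+1)\le|T|e+2j-s_T\le e+(|T|-1)i-s_T\le e+1 .
\]
The last inequality holds for $|T|=4$ because $3i\le N\kappa+1$, and for $|T|=3$ because in addition $s_T\ge2N\kappa/3$. Points of $\PP^1$ of total multiplicity at most $e+1$ impose independent conditions in degree $e$. So there are no syzygies in degree $e$, and (\ref{binary}) vanishes again.
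\end{proof}

\section{The bordered Hessian}\label{hessian}
Let $F,g,h\in P$ be forms of degrees $k$, $k+1$, $k+2$. Consider the graded algebras
\[
M=P/(\partial_1F,\ldots,\partial_nF),\qquad S=M/gM .
\]
We write $F''$ for the Hessian matrix of $F$, $\nabla g$ for the gradient of $g$, and $x=(x_1,\ldots,x_n)$. By Euler's formula, $F''x=0$ and $\nabla g\cdot x=0$ over $S$.

\begin{definition}\label{admissible}
The triple $(F,g,h)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] The algebra $M$ is finite-dimensional, and $g\colon M_{i-k-1}\to M_i$ is injective for $i<D$ and surjective for $i\ge D$.
\item[(b)] For $j\le r$, every $\xi\in S_j^n$ with $F''\xi=0$ equals $ax$ for some $a\in S_{j-1}$.
\item[(c)] For $j<r$, every solution $(\eta,a)\in S_{j+1}^n\oplus S_{j-1}$ of the system
\begin{equation}\label{bordered}
F''\eta+a\nabla g=0,\qquad \nabla g\cdot\eta+2ah=0
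\end{equation}
equals $(bx,0)$ for some $b\in S_j$.
\item[(d)] The map $h\colon S_{i-k-2}\to S_i$ is injective for $i\le d$.
\end{enumerate}
A series $f$ is \emph{admissible} if $f\equiv F+g+h \pmod{\mm^{k+3}}$ for an admissible triple.
\end{definition}

\begin{proposition}\label{exist}
Admissible triples form a non-empty Zariski open set.
\end{proposition}
\begin{proof}
Condition (a) is open. Where it holds, the spaces $S_i$ have constant dimension and form vector bundles. Conditions (b)--(d) express the exactness of finitely many complexes of these bundles, so they are open too. It remains to find one admissible triple.

Consider the forms
\[
F=x_1^k+\ldots+x_n^k+\varepsilon\ell^k .
\]
For $\varepsilon=0$ and $g=\ell^{k+1}$, condition (a) holds by Lemma~\ref{lefschetz}. For $\varepsilon=0$ and $g=\ell'^{\,k+1}$, the sequence $\partial_1F,\ldots,\partial_nF,g,\ell^{k-1}$ is $d$-regular by Proposition~\ref{third} and Lemma~\ref{regular}. Both properties are open in $(\varepsilon,g)$, so we can fix $\varepsilon\ne0$ and $g$ for which both hold. Then $g$ is injective on $M$, and $\ell^{k-1}$, $\ell^{k+2}$ are injective on $S$, as long as the target degree is at most $d$.

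Let us verify (b). Take $\xi\in S_j^n$ with $j\le r$ and $F''\xi=0$, and put $\theta=\sum\xi_i$. In $S$ we have
\[
x_i^{k-1}+\varepsilon\ell^{k-1}=0,\qquad x_i^{k-2}\xi_i+\varepsilon\ell^{k-2}\theta=0 .
\]
Multiplying the second equation by $x_i$ and using the first, we get $\ell^{k-1}\xi_i=\ell^{k-2}x_i\theta$. Hence $\ell^{k-1}(x_l\xi_i-x_i\xi_l)=0$ for all $i,l$. This equation has degree $j+k\le d$, so $x\wedge\xi=0$ over $S$.

Consider the complex $(\bigwedge^\bullet\CC^n\otimes M,\ x\wedge)$. Its $i$-th cohomology is $\Tor^P_{n-i}(\CC,M)$. Since $M$ is a complete intersection of forms of degree $k-1$, this cohomology is concentrated in $\bigwedge^i\CC^n\otimes M_{(n-i)\kappa}$. Note that
\[
j\le r<(n-1)\kappa/3\le(n-2)\kappa .
\]
So the first and second cohomology vanish in all degrees used below.

Lift $\xi$ to $\tilde\xi\in M_j^n$. Then $x\wedge\tilde\xi=g\omega$ with $\omega\in\bigwedge^2\CC^n\otimes M_{j-k}$, and $g(x\wedge\omega)=0$. As $j+2\le d$, it follows that $x\wedge\omega=0$. Therefore $\omega=x\wedge\omega'$ for some $\omega'$. Now $x\wedge(\tilde\xi-g\omega')=0$, so $\tilde\xi-g\omega'$ is a multiple of $x$. This proves (b).

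Put $h=\ell^{k+2}$; then (d) holds. Keeping the algebra $S$ fixed, consider for $t\in\CC$ and $j<r$ the complex
\[
S_j\longrightarrow S_{j+1}^n\oplus S_{j-1}\longrightarrow S_{j+k-1}^n\oplus S_{j+k+1}
\]
with maps $b\mapsto(bx,0)$ and $(\eta,a)\mapsto(F''\eta+ta\nabla g,\ t\nabla g\cdot\eta+2ah)$. For $t=0$ it is exact in the middle by (b) and (d), because $j+1\le r$ and $j+k+1\le d$. Hence there is $t\ne0$ for which it is exact for all $j<r$. Replacing $g$ by $tg$ does not change $S$, so the triple $(F,tg,h)$ is admissible.
\end{proof}

\section{Derivations and automorphisms of the moduli algebra}\label{derivations}
Fix an admissible triple. Let $E=\sum x_i\partial_i$ be the Euler field, and put
\[
f_0=F+g+h,\qquad w=Ef_0-kf_0=g+2h .
\]
The first lemma and the first proposition below allow an auxiliary finite-dimensional algebra $Y$, placed in degree zero. It equals $\CC$ everywhere except in Section~\ref{toptype}.

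\begin{lemma}\label{graded}
Let $C$ be a finite-dimensional commutative algebra and $\nn\subset C$ a nilpotent ideal with $\gr_\nn C=M\otimes Y$. If $v\in\nn^{k+1}$ has initial form $g\otimes1$, then $\gr_\nn(C/vC)=S\otimes Y$. In particular, $\nn^D\subset vC$.
\end{lemma}
\begin{proof}
The initial ideal of $vC$ contains $gM\otimes Y$, which is everything in degrees at least $D$. Let $a\in C$ have order $i$. If $i+k+1<D$, then by (a) the initial form of $va$ is $g$ times that of $a$. Otherwise $va\in\nn^D$. So the two ideals also agree in degrees below $D$.
\end{proof}

Recall that if the initial forms of some elements are a regular sequence, then they generate the initial ideal of the ideal generated by these elements \cite{VV}. Thus $\gr(R/J(f))=M$ for an admissible $f$. Moreover, $I(f)=J(f)+(Ef-kf)$, and $Ef-kf$ has initial form $g$. We obtain the following statement; for perturbations of the Fermat polynomial it can be found in \cite{HYYZ}.

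\begin{corollary}\label{initial}
If $f$ is admissible, then $\gr A(f)=S$ and $\mm^D\subset I(f)$.
\end{corollary}

\begin{proposition}\label{key}
Let $B$ be a finite-dimensional commutative algebra. Let $x_1,\ldots,x_n\in B$ generate a nilpotent ideal $\nn$ with $\gr_\nn B=S\otimes Y$, the class of $x_i$ being $x_i\otimes1$. Assume that in $B$
\[
\partial_if_0\in\nn^{k+1}\ \text{ for all }i,\qquad w\in\nn^{k+3}.
\]
Let $0\le j<r$, and let $\delta\in\Der B$ satisfy, for all $i$,
\[
\delta(x_i)\in\nn^j,\qquad\delta(\partial_if_0)\in\nn^{j+k},\qquad\delta(w)\in\nn^{j+k+2}.
\]
Then $\delta(x_i)\in\nn^{j+1}$ for all $i$.
\end{proposition}
\begin{proof}
Conditions (b) and (c) remain true after tensoring with $Y$. Put $\xi_i=\delta(x_i)$, and let $\bar\xi$ be the class of $\xi$ in degree $j$. The class of $(\delta(\partial_if_0))_i$ in degree $j+k-2$ is $F''\bar\xi$, and it vanishes. By (b), either $j=0$ and $\bar\xi=0$, or $j\ge1$ and
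\[
\xi_i=ax_i+\eta_i,\qquad a\in\nn^{j-1},\quad\eta_i\in\nn^{j+1}.
\]
In the second case we use the polynomial identities
\[
E(\partial_if_0)=(k-1)\partial_if_0+\partial_iw,\qquad E(w)=(k+1)w+2h .
\]
They give
\begin{align*}
\delta(\partial_if_0)&=(k-1)a\,\partial_if_0+a\,\partial_iw+\textstyle\sum_l\eta_l\,\partial_l\partial_if_0,\\
\delta(w)&=(k+1)aw+2ah+\textstyle\sum_l\eta_l\,\partial_lw .
\end{align*}
By assumption, $a\,\partial_if_0\in\nn^{j+k}$ and $aw\in\nn^{j+k+2}$. Take the first equation in degree $j+k-1$ and the second one in degree $j+k+1$. We find that the classes of $\eta$ and $a$, in degrees $j+1$ and $j-1$, satisfy (\ref{bordered}). By (c) we have $a\in\nn^j$, and so $\xi_i\in\nn^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $f=f_0+\psi$ be admissible, where $\psi\in\mm^{k+3}$. In $A(f)$ we have
\[
\partial_if_0=-\partial_i\psi\in\bar\mm^{k+2},\qquad w=k\psi-E\psi\in\bar\mm^{k+3}.
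\]
If a derivation $\delta$ sends all $x_i$ to $\bar\mm^j$, then $\delta(\bar\mm^e)\subset\bar\mm^{e+j-1}$ for $e\ge1$. Hence Proposition~\ref{key} applies for $j=0,1,\ldots,r-1$ in turn, and $\delta$ takes values in $\bar\mm^r$.

We turn to automorphisms. A general $F$ has two further properties. First, any form with the same Jacobian ideal is proportional to $F$ \cite{CG}. Second, any linear map preserving the line $\CC F$ is scalar; see \cite{MM,Poo}. The exceptional case $n=k=3$ is excluded by $r\ge2$. Assume that $F$ has both properties.

An automorphism of $A(f)$ induces one of $S$, so its linear part preserves the span of $\partial_1F,\ldots,\partial_nF$. Hence it acts on $\bar\mm/\bar\mm^2$ by a scalar $\zeta$. Suppose that $\zeta\ne1$. Passing to the semisimple part, we may assume that the automorphism is diagonalizable. After a change of coordinates tangent to the identity, it is induced by the substitution $x\mapsto\zeta x$, which therefore preserves $I(f)$. In the new coordinates $f=F+g'+\ldots$, where $g'-g\in J(F)$. The ideal $I(f)$ contains
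\[
\zeta^{1-k}(\partial_if)(\zeta x)-\partial_if=(\zeta-1)\partial_ig'+\text{terms of higher order}.
\]
By Corollary~\ref{initial}, the initial ideal of $I(f)$ agrees with $J(F)$ in degree $k$. So $\partial_ig'\in J(F)$ for all $i$. By Euler's formula $g'\in J(F)$, and hence $g\in J(F)$. This contradicts (a), because $r\ge2$ implies $k+1<D$.

Thus $\Aut A(f)$ acts trivially on $\bar\mm/\bar\mm^2$, hence on $\gr A(f)$, and is unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
We have $3r\ge(n-1)\kappa-7$. Together with $(n-7)\kappa>40$ this gives $4r>(n+1)\kappa+4$, that is, $2r-1\ge D$. For $\delta,\delta'\in L(f)$, Theorem~\ref{order} and Corollary~\ref{initial} show that
\[
\delta\delta'(x_i)\in\delta(\bar\mm^r)\subset\bar\mm^{2r-1}=0 .
\]
So $L(f)$ is abelian. A unipotent group over $\CC$ is determined by its Lie algebra, hence $\Aut A(f)$ is a vector group.

Any vector field sends $f$ into $J(f)$. Therefore $L(f)$ is the kernel of the Hessian matrix of $f$ acting on $A(f)^n$. The algebras $A(f)$ form a vector bundle over the irreducible variety of admissible $(D+1)$-jets, so this kernel has constant dimension on a dense open subset.
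\end{proof}

\section{Families with constant Yau algebra}\label{families}
In this section $(2n-5)\kappa>30$. Then $(n-1)\kappa\ge17$, so $r\ge4$. The inequality $3r\ge(n-1)\kappa-7$ gives also $2r\ge k+3$. Put
\[
p=\min(2r-1,\ r+k-2),\qquad c=\max(k+3,\ D+k+1-p).
\]
We have $p\ge k+2$, $p\ge r$ and $D\ge k+4$. Hence $c\le D-1$.

\begin{proposition}\label{jet}
If $f$ is admissible and $\varphi\in\mm^c$, then $L(f+\varphi)\cong L(f)$.
\end{proposition}
\begin{proof}
The series $f'=f+\varphi$ is admissible with the same triple. Put $I=I(f)$ and $I'=I(f')$. By Corollary~\ref{initial}, both ideals contain $\mm^D$ and have the initial ideal $(\partial_1F,\ldots,\partial_nF,g)$. Subtracting initial terms one degree at a time, we get
\[
I\cap\mm^p\subset\mm^{p-k+1}J(f)+\mm^{p-k-1}(Ef-kf)+\mm^D .
\]
When $f$ is replaced by $f'$, the partial derivatives change by elements of $\mm^{c-1}$, and $Ef-kf$ changes by an element of $\mm^c$. Since $c+p-k-1\ge D$, the right-hand side is contained in $I'$. By symmetry,
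\begin{equation}\label{same}
I\cap\mm^p=I'\cap\mm^p .
\end{equation}

Let $\Theta=\bigoplus R\,\partial_i$, and let $\mathfrak{d}\subset\mm^r\Theta$ be the Lie algebra of those fields that preserve $I$. A field $\xi\in\mm^r\Theta$ lies in $\mathfrak{d}$ if and only if $\xi(\partial_if)\in I$ for all $i$. Now
\[
\xi(\partial_if)\in\mm^{r+k-2}\subset\mm^p,\qquad\xi(\partial_i\varphi)\in\mm^{r+c-2}\subset\mm^D .
\]
By (\ref{same}), every field in $\mathfrak{d}$ preserves $I'$. By symmetry, $f$ and $f'$ define the same algebra $\mathfrak{d}$. The assertion on derivations in Theorem~\ref{order} was proved for all admissible series. So
\[
L(f)=\mathfrak{d}/\mathfrak{a},\quad L(f')=\mathfrak{d}/\mathfrak{a}',\qquad\text{where }\ \mathfrak{a}=(I\cap\mm^r)\Theta,\quad\mathfrak{a}'=(I'\cap\mm^r)\Theta .
\]

Put $\mathfrak{b}=\mathfrak{d}\cap\mm^p\Theta$. It contains $[\mathfrak{d},\mathfrak{d}]$, because $2r-1\ge p$. By (\ref{same}) we have $\mathfrak{a}\cap\mathfrak{b}=\mathfrak{a}'\cap\mathfrak{b}$. The images of $\mathfrak{a}$ and $\mathfrak{a}'$ in the finite-dimensional space $\mathfrak{d}/\mathfrak{b}$ have equal dimensions, since $I$ and $I'$ have the same initial ideal. Hence these images have a common complement. Its preimage $\mathfrak{h}\subset\mathfrak{d}$ contains $[\mathfrak{d},\mathfrak{d}]$, so it is a subalgebra. It maps onto both $L(f)$ and $L(f')$, with the same kernel $\mathfrak{a}\cap\mathfrak{b}$.
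\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Let $f$ be general in the sense of Theorem~\ref{order}. Choose a graded subspace $\Phi\subset P$ that maps isomorphically onto $S_c\oplus\ldots\oplus S_{D-1}$. By (a),
\begin{equation}\label{count}
\dim\Phi=\sum_{i=c}^{D-1}(\dim M_i-\dim M_{i-k-1}).
\end{equation}
By Lemma~\ref{lefschetz}, the Hilbert function of $M$ is symmetric about $n\kappa/2$ and increases strictly up to the middle. The degree $D-1\le n\kappa$ is strictly closer to the middle than $D-k-2$. So the last summand in (\ref{count}) is positive, and $\Phi\ne0$.

All series $f+\varphi$ with $\varphi\in\Phi$ have the same $(k+2)$-jet. Their Yau algebras are isomorphic by Proposition~\ref{jet}. Their groups $\Aut A(f+\varphi)$ are unipotent by Theorem~\ref{order}, hence isomorphic as well.

Suppose that infinitely many of these series define isomorphic singularities. Then their $D$-jets lie in one orbit of the algebraic group of $D$-jets of contact transformations. This orbit meets $f+\Phi$ in a variety of positive dimension. So at some point $f'\in f+\Phi$, a non-zero vector $\psi\in\Phi$ is tangent to the orbit. The tangent space of the orbit is the image of $(f')+\mm J(f')$. As $\mm^D\subset I(f')$, we get $\psi\in I(f')$. But the initial form of $\psi$ is non-zero in $S=\gr A(f')$, a contradiction.

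Finally, fix $n$ and let $k\to\infty$. Then $\dim M_i=k^{n-1}\beta(i/k)+O(k^{n-2})$ uniformly in $i$, where $\beta$ is the $n$-fold convolution of the indicator function of $[0,1]$. Also $D/k\to(n+1)/2$ and $r/k\to(n-1)/3$. It follows that $c/k$ tends to some $\nu$ with $1\le\nu<(n+1)/2$. By (\ref{count}),
\[
\frac{\dim\Phi}{k^n}\longrightarrow\int_\nu^{(n+1)/2}\bigl(\beta(t)-\beta(t-1)\bigr)\,dt .
\]
The integral is positive, because $\beta$ is symmetric about $n/2$ and strictly increasing on $[0,n/2]$.
\end{proof}

\begin{example}
For surface singularities of multiplicity $33$ we have $r=19$, $D=64$ and $c=61$. The Yau algebra of a general such singularity depends only on its $60$-jet. The terms of degrees $61$, $62$, $63$ carry $152+93+31=276$ further moduli.
\end{example}

\section{The Yau algebra and the topological type}\label{toptype}
We now add two variables. Fix an admissible triple and put $G=h^2$, a form of degree $\gamma=2k+4$. For integers $a_2\ge a_1\ge k$ consider
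\begin{equation}\label{suspension}
f=f_0(x)+y_1^{a_1}+y_2^{a_2}+G(x)(y_1^2+y_2^2).
\end{equation}
Put $t=d-2\gamma+1$; note that $t<r$. For fixed $k$ and $n\to\infty$ we have $t\sim n\kappa/3$ and $D\sim n\kappa/2$. Hence $2t-1\ge D$ for all large $n$.

\begin{proposition}\label{extra}
If $2t-1\ge D$, then the Yau algebra of \textup{(\ref{suspension})} is abelian for all $a_1,a_2$.
\end{proposition}
\begin{proof}
We filter all algebras by the powers of $\nn=(x_1,\ldots,x_n)$. Up to scalars, the initial forms of the partial derivatives of $f$ are $\partial_iF$ and $y_j^{a_j-1}$, and they form a regular sequence. So the Milnor algebra of $f$ has the associated graded algebra $M\otimes Y$, where $Y=\CC[y_1,y_2]/(y_1^{a_1-1},y_2^{a_2-1})$. Further,
\[
Ef+\sum_j\frac{k}{a_j}\,y_j\frac{\partial f}{\partial y_j}-kf=w+Gq
\]
for a quadratic form $q(y_1,y_2)$. By Lemma~\ref{graded}, the moduli algebra $B$ of $f$ satisfies $\gr_\nn B=S\otimes Y$ and $\nn^D=0$. In $B$ we have
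\begin{equation}\label{relations}
\partial_if_0=-(y_1^2+y_2^2)\,\partial_iG,\qquad w=-Gq .
\end{equation}

Let $\delta\in\Der B$. Denote by $\rho$ the minimal order of the elements $\delta(x_i)$, and by $\sigma$ that of the elements $\delta(y_j)$. The order of zero is infinite.

Fix $j$ and write $y=y_j$, $a=a_j$, $v=ay^{a-2}+2G$. The relation $\partial f/\partial y=0$ reads $yv=0$. Since $a\ge3$, it implies $v^2=2Gv$. Applying $\delta$ to $yv=0$, we get
\[
\bigl((a-1)v-2(a-2)G\bigr)\delta(y)+2y\,\delta(G)=0 .
\]
Multiplication by $v$ gives $Gv\,\delta(y)=0$. Multiplication by $G$ then gives
\[
(a-2)\,G^2\,\delta(y)=yG\,\delta(G)\in\nn^{\rho+2\gamma-1}.
\]
By (d), multiplication by $G^2=h^4$ is injective on $S\otimes Y$ in degrees below $t$. Therefore
\begin{equation}\label{sigma}
\sigma\ge\min(\rho-1,\ t).
\end{equation}

Suppose that $\rho\le t$. Then $\sigma\ge\rho-1$, and (\ref{relations}) shows that $\delta(\partial_if_0)\in\nn^{\rho+\gamma-2}$ and $\delta(w)\in\nn^{\rho+\gamma-1}$. As $\gamma\ge k+3$ and $\rho<r$, all hypotheses of Proposition~\ref{key} hold with $j=\rho$. Its conclusion contradicts the definition of $\rho$.

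Hence $\rho>t$, and $\sigma\ge t$ by (\ref{sigma}). So every derivation of $B$ takes values in $\nn^t$. The composition of two derivations then takes values in $\nn^{2t-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
Take $n$ so large that Proposition~\ref{extra} applies. The polynomials (\ref{suspension}) have multiplicity $k$ and Milnor number $(k-1)^n(a_1-1)(a_2-1)$.

First we check that different pairs $a_1\le a_2$ give different topological types. The polynomial $f$ is semi-quasi-homogeneous with principal part $F+y_1^{a_1}+y_2^{a_2}$. So it is connected to $\sum x_i^k+y_1^{a_1}+y_2^{a_2}$ by families with constant Milnor number, and the two have the same embedded topological type \cite{LR}. The characteristic polynomial of the monodromy $T$ is an invariant of this type \cite{Le}. For an integer $b$, let $\chi_b(m)=b-1$ if $b$ divides $m$, and $\chi_b(m)=1$ otherwise. By the Brieskorn--Pham formula \cite[Theorem~9.1]{Mil},
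\[
|\operatorname{tr}T^m|=\chi_k(m)^n\,\chi_{a_1}(m)\,\chi_{a_2}(m).
\]
The least $m\ge1$ with $\chi_{a_1}(m)\chi_{a_2}(m)>1$ is $a_1$, and the Milnor number then determines $a_2$.

Now count. The number of pairs $k\le a_1\le a_2$ with $(a_1-1)(a_2-1)\le X$ is asymptotic to $\frac12X\log X$. For each of them the Yau algebra is abelian of dimension at most $(n+2)(k-1)^nX$. So for large $X$ at least $N$ of these pairs give Yau algebras of the same dimension, and these algebras are isomorphic.
\end{proof}

\end{document}
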